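\documentclass[a4paper,12pt]{article}

\usepackage[a4paper,left=2.5cm,right=2.5cm,top=2.5cm,bottom=3.0cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{algpseudocode}
\usepackage{algorithm}
\algtext*{EndWhile}
\algtext*{EndIf}
\floatname{algorithm}{Procedure}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcs}[1]{\texttt{\textup{mcs}}(#1)}
\newcommand{\Reduce}{\texttt{\textup{Reduce}}}
\newcommand{\Main}{\texttt{\textup{FamilySearching}}}
\newcommand{\Sweep}{\texttt{\textup{Sweep}}}

\begin{document}

\title{Optimal Distributed Searching of Partial Grids\\ with and without a Sense of Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A team of searchers has to capture a fast and invisible intruder in an unknown $n$-node network by a connected and monotone strategy.
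Dereniowski and Urba{\'n}ska proved that $O(\sqrt n)$ searchers suffice if the network is a subgraph of the two-dimensional grid and the searchers know the direction of each edge. They also proved that the competitive ratio of any algorithm is $\Omega(\sqrt n/\log n)$.
We determine the optimal number of searchers and the optimal competitive ratio of deterministic algorithms in every dimension $d\geq2$, both when directions are known and when they are not.
With a sense of direction these are $\Theta(n^{1-1/d})$ and $\Theta(n^{1-1/d}/\log n)$.
Without it they are $\Theta(n^{1-1/d}\log n)$ and $\Theta(n^{1-1/d})$.
A sense of direction is therefore worth a factor of exactly $\Theta(\log n)$.
Our algorithm for the second setting uses no geometry and receives no information about the network. It achieves the same bounds, for every real $d>1$, in all networks whose balls of radius $r$ have $O(r^d)$ nodes.
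\end{abstract}

\vspace*{0.5cm}

{\bf keywords:} competitive ratio, connected search number, distributed searching, partial grid, polynomial growth, sense of direction

\section{Introduction}

Suppose that a group of robots enters an unknown environment in order to catch an intruder.
The robots cannot see the intruder and know no bound on its speed, so they must guard every passage between the region they have cleaned and the rest.
Each step into the unknown may reveal new passages and tie up more robots.
We ask how large the group has to be, and how much it helps to carry a compass.
As usual, the environment is modeled by a graph, also called a network, and the robots are called \emph{searchers}.

\medskip\noindent\textbf{Off-line searching}.
If the network is given in advance, this is the edge search problem \cite{Parsons76,MHGJP88}; see \cite{FT08} for a survey.
We study \emph{connected monotone} strategies, in which the clean part of the network is connected and never shrinks \cite{BFFFNST12}.
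The least number of searchers in such a strategy for $G$ is denoted by $\mcs{G}$.

\medskip\noindent\textbf{Distributed searching}.
In the distributed, or on-line, problem the searchers discover the network while they clean it.
An algorithm is measured by the number of searchers it uses and by its \emph{competitive ratio}, which compares this number with $\mcs{G}$.
In general networks the best ratio is $\Theta(n/\log n)$, and the lower bound already holds for trees \cite{INS09}.
Better guarantees thus require some structure.

\subsection{Related work}

\noindent\textbf{Partial grids}.
Our starting point is the work of Dereniowski and Urba{\'n}ska \cite{DU16} on \emph{partial grids}, that is, connected subgraphs of the grid $\Z^2$.
Their searchers have a \emph{sense of direction}: port labels tell whether an edge leads left, right, up or down.
Their main theorem is that $O(\sqrt n)$ searchers suffice.
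They also show that every algorithm needs $\Omega(\sqrt n)$ searchers on some tree in this class, which places the competitive ratio between $\Omega(\sqrt n/\log n)$ and $O(\sqrt n)$.
Their algorithm relies on coordinates throughout, as does the procedure of Borowiecki, Dereniowski and Kuszner \cite{BDK15} that it calls.
They ask which other networks can be searched efficiently, whether a sense of direction is crucial, and what can be done by agents that cannot distinguish directions.
We know of no later improvement of their bounds.

\medskip\noindent\textbf{Techniques}.
The idea of advancing the largest group of guards, and of charging the remaining guards to the nodes explored, comes from \cite{DU16}.
The harmonic estimate in Lemma~\ref{lem:harmonic} is of the kind known from the cup game of Dietz and Sleator \cite{DS87}.
Searching with a team of size exponential in the optimum, by maintaining a complete tree as a witness, is the idea behind \cite{CDF96} and \cite{INS09}; Lemma~\ref{lem:exp} is a version of it.
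Our lower bound without a sense of direction uses layouts of trees with short edges.
In the plane we take them from Ruzzo and Snyder \cite{RS81}.
In higher dimensions we construct them, shortening long edges by moving the nodes near a cut, as is customary in VLSI layout \cite{BL84}.
Uniform subdivisions were used to control the growth of a graph in \cite{CDG23}.

\subsection{Outline of this work}

A \emph{partial $d$-grid} is a finite connected subgraph of $\Z^d$.
A network has \emph{$(c,d)$-growth} if each ball of integer radius $r\geq1$ has at most $cr^d$ nodes.
We prove the following.

\begin{theorem}\label{thm:main}
Fix an integer $d\geq2$. For partial $d$-grids with at most $n$ nodes, the best worst-case guarantees of deterministic distributed algorithms are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & number of searchers & competitive ratio\\ \hline
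with a sense of direction & $\Theta(n^{1-1/d})$ & $\Theta(n^{1-1/d}/\log n)$\\
without a sense of direction & $\Theta(n^{1-1/d}\log n)$ & $\Theta(n^{1-1/d})$
\end{tabular}
\end{center}
In each row one algorithm, which does not know $n$, attains both bounds.
The second row also holds for the class of all networks of $(c,d)$-growth, for all fixed reals $d>1$ and $c\geq14$, and the algorithm knows neither $c$ nor $d$.
\end{theorem}

For $d=2$, the upper left entry and the lower bound in the upper right entry are due to \cite{DU16}.
In the plane, Theorem~\ref{thm:main} closes the gap in the competitive ratio. It also shows that searchers without a compass need $\Theta(\sqrt n\log n)$ agents.

Section~\ref{sec:def} gives the definitions and reduces searching to choosing an order of the nodes.
Section~\ref{sec:lower} contains the lower bounds.
Section~\ref{sec:alg} describes the algorithm that needs no sense of direction, which is the main contribution, and Section~\ref{sec:analysis} analyzes it.
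Section~\ref{sec:compass} saves a logarithmic factor when directions are known.
Section~\ref{sec:ratio} obtains the optimal competitive ratios and completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:concl} lists open problems.

\section{Definitions and terminology}\label{sec:def}

Networks are finite, simple and connected, and have at least two nodes.
The maximum degree is denoted by $\Delta$.
A \emph{binary tree} is a rooted tree in which each node has at most two children.
The length of a path is its number of edges.
For a tree $T$, we write $T^L$ for the tree obtained by replacing each edge with a path of length $L$.
Constants in asymptotic notation depend only on $c$ and $d$.

\subsection{Problem statement}

We use the model of \cite{DU16}.
All searchers start at a node $h$, the \emph{homebase}, and all edges are initially \emph{contaminated}.
A \emph{move} slides one searcher along an edge, which becomes \emph{clean}.
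The strategy must be \emph{monotone}: after each move, every node incident to both a clean and a contaminated edge is occupied.
The clean edges then form a connected subgraph.
The network is \emph{cleared} when all its edges are clean.

Nodes are anonymous, while searchers have identifiers.
The edges at each node have distinct port labels.
A searcher sees the ports of its node, the port by which it entered, and the other searchers at that node.
A \emph{distributed algorithm} $A$ chooses the moves deterministically from the observations made so far, and may call a new searcher at the homebase at any time.
The number of searchers it uses on $G$ is $A(G,h)$.
Its \emph{competitive ratio} on a class of networks is the maximum of $A(G,h)/\mcs{G}$ over all members $G$ with at most $n$ nodes, all homebases and all admissible port labelings.

Our lower bounds allow global communication.
Our algorithms need only local communication, since one searcher, the \emph{leader}, takes all decisions.

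\subsection{Partial grid notation}

Two points of $\Z^d$ are adjacent if their Euclidean distance is one.
A partial $d$-grid need not be an induced subgraph of $\Z^d$.
\emph{With a sense of direction}, the label of each port is the vector $\pm e_i$ along which its edge leaves, so the searchers know their coordinates relative to $h$.
\emph{Without a sense of direction}, the labels are arbitrary.

Let $B(v,r)$ be the set of nodes at distance at most $r$ from $v$ in the network. For a real $r\geq1$ let
\[\rho(r)=\max\bigl\{|B(v,t)|/t \;:\; v\in V(G),\ t\in\Z,\ 1\leq t\leq r\bigr\}.\]
The function $\rho$ is nondecreasing and at least $1$.
A network of $(c,d)$-growth has $\rho(r)\leq cr^{d-1}$ and $\Delta\leq c$.
Every partial $d$-grid has $(3^d,d)$-growth.

\subsection{Processing rules}

We describe our algorithms in the following terms.
Each node is \emph{new}, \emph{open} or \emph{closed}.
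Initially $h$ is open and all other nodes are new.
\emph{Processing} an open node $v$ reveals its neighbors, closes $v$, and opens its new neighbors, which are called the \emph{children} of $v$.
A node counts as its own descendant.
Note that a node has at most $\Delta$ children, and that an open node stays open until it is itself processed.

A \emph{rule} repeatedly selects an open node to process, using only what has been revealed, until no open node is left.
Its \emph{width} on a network is the largest number of simultaneously open nodes.

\begin{lemma}\label{lem:rule}
Every rule can be implemented by a distributed algorithm that uses at most $w+3$ searchers, where $w$ is the width of the rule on the given network.
\end{lemma}
\begin{proof}
We keep one guard on each open node, and we keep clean exactly the edges incident to closed nodes.
The leader holds a map and is followed by one spare searcher.
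To process $v$, the leader walks to $v$ along clean edges and traverses the contaminated edges at $v$ one at a time.
The other end of such an edge is not closed.
If a guard stands there, its identifier tells the leader which open node this is.
Otherwise the node is new, and the spare searcher stays there as its guard. The leader then fetches another spare, calling a new searcher only if none is free.
When all edges at $v$ are clean, the guard of $v$ becomes free.
The strategy is monotone and never has more than $w+1$ guards.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{The adversary}

A \emph{fork} is a rooted tree with two marked leaves other than the root, called its \emph{tips}.
An \emph{$m$-fork adversary} builds a tree while an algorithm is running.
It starts with a fork rooted at the homebase.
Whenever a searcher enters a tip for the first time and fewer than $m$ forks have been placed, the adversary places another fork. Its root is that tip, and its other nodes do not belong to earlier forks.
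The remaining tips stay leaves.
No port already seen by a searcher changes, so the execution is the same as on the final tree.

\begin{lemma}\label{lem:fork}
Let $m\geq2$. An algorithm that clears the tree built by an $m$-fork adversary uses at least $(m+1)/2$ searchers.
\end{lemma}
\begin{proof}
The algorithm must visit every tip, so all $m$ forks get placed.
When the last one is placed, there are $m+1$ unvisited tips, and they belong to at least $(m+1)/2$ forks.
In each of these forks take the path from the root to an unvisited tip.
Its first node is incident to a clean edge and its last edge is contaminated.
Hence some node of the path other than the tip is occupied.
Different forks give different nodes.
\end{proof}

All our hard networks are trees, and trees are easy off-line \cite{BFFFNST12,MHGJP88}.

\begin{lemma}\label{lem:trees}
An $n$-node tree $T$ has $\mcs{T}=O(\log n)$.
\end{lemma}
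\begin{proof}
Search depth first from any homebase, and at each node visit the largest subtree last.
A node needs a guard only while one of its other subtrees is searched. Such a subtree has at most half of the nodes below that node.
\end{proof}

\subsection{Routing a tree in dimension at least three}

The next lemma places a binary tree in $\Z^d$ on-line, with each node close to a prescribed location.

\begin{lemma}\label{lem:routing}
Let $d\geq3$ and let $W$ be a positive multiple of $4$.
The nodes $v$ of a binary tree are presented one by one, parents before children, each with a \emph{cell} $\varphi(v)\in\Z^d$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\|\varphi(v)-\varphi(u)\|_\infty\leq1$ whenever $u$ is the parent of $v$, and
\item no cell is used more than $W^{d-1}/(4\cdot13^d)$ times.
\end{enumerate}
When $v$ is presented, one can choose a path $P(v)$ in $\Z^d$, its \emph{pole}, and, if $v$ has a parent $u$, a path $Q(v)$ from $P(u)$ to $P(v)$, its \emph{wire}, so that the following hold.
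The poles are pairwise disjoint, the wires are pairwise disjoint, and no inner node of a wire lies on a pole.
All these paths have length $O(W)$, and each wire has length at least $W/2$.
\end{lemma}
\begin{proof}
Let $D=d-1\geq2$ and $H=8dW$.
We call the first $D$ coordinates \emph{horizontal} and the last one the \emph{height}.

\smallskip\noindent\emph{Choices.}
Each node gets a vector $x(v)\in\{0,\ldots,W-1\}^D$, and each node other than the root gets a number $z(v)\in\{0,\ldots,H-1\}$.
The vector of the root is arbitrary.
For a node $v$ with parent $u$, call a value of $x(v)$ \emph{allowed} if
\begin{itemize}[nosep]
\item it differs from $x(v')$ for all earlier $v'$ with $\|\varphi(v')-\varphi(v)\|_\infty\leq6$, and
\item $(x_1(v)-x_1(u))\bmod W$ lies in $[W/4,3W/4]$.
\end{itemize}
At least $W^D/2$ vectors satisfy the second condition, and by (ii) the first excludes at most $W^D/4$.
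So at least $W^D/4$ vectors are allowed.

Let $v'$ be an earlier node with parent $u'$ and with $\|\varphi(v')-\varphi(v)\|_\infty\leq2$.
We say that $v'$ \emph{clashes} with $v$ at $i\in\{1,\ldots,D\}$ if
\[x_j(v')=x_j(v)\ \text{ for all } j<i \qquad\text{and}\qquad x_j(u')=x_j(u)\ \text{ for all } j>i.\]
The cells of the possible parents $u'$ are within distance $6$ of each other, so these parents have distinct vectors.
Hence at most $W^i$ parents, and at most $2W^i$ nodes $v'$, satisfy the equalities for $j>i$.
If $x(v)$ is a uniformly random allowed vector, each such $v'$ satisfies the equalities for $j<i$ with probability at most $W^{D-i+1}/(W^D/4)=4W^{1-i}$.
The expected number of clashing nodes is thus at most $8DW<H$.
Choose an allowed $x(v)$ with fewer than $H$ clashing nodes. Then choose $z(v)$ different from $z(v')$ for all of them.

\smallskip\noindent\emph{Paths.}
Put $X_j(v)=2(W\varphi_j(v)+x_j(v))$ for $j\leq D$, and $Z(v)=(d+1)(H\varphi_d(v)+z(v))$.
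The pole $P(v)$ consists of the points $(X(v),t)$ with
\[(d+1)H(\varphi_d(v)-1)\leq t<(d+1)H(\varphi_d(v)+2).\]
The wire $Q(v)$ starts at $(X(u),Z(v))$, which lies on $P(u)$ by (i), and proceeds as follows.
\begin{itemize}[nosep]
\item At height $Z(v)$ it increases each horizontal coordinate by one.
\item For $i=1,\ldots,D$, it goes up to height $Z(v)+i$ and moves in direction $i$ until its $i$-th coordinate is $X_i(v)+1$.
\item It goes up to height $Z(v)+d$ and decreases each horizontal coordinate by one.
\end{itemize}
It ends at $(X(v),Z(v)+d)$, which lies on $P(v)$.
All lengths are $O(W)$.
Since $x(v)$ is allowed, $|X_1(v)-X_1(u)|\geq W/2$, which bounds the length of the wire from below.

\smallskip\noindent\emph{Disjointness.}
If two poles met, their nodes would have equal vectors and cells within distance $2$, which is not allowed.
All horizontal coordinates on a pole are even.
Every inner node of a wire has an odd horizontal coordinate; this is where $D\geq2$ is used.
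So inner nodes of wires avoid the poles.

Finally, suppose that $Q(v)$ meets the wire $Q(v')$ of an earlier node.
As $Z(v)$ and $Z(v')$ are multiples of $d+1$, they are equal. Thus $\varphi_d(v)=\varphi_d(v')$ and $z(v)=z(v')$.
For $j\leq D$, the $j$-th coordinate on $Q(v)$ stays in $[2W(\varphi_j(v)-1),2W(\varphi_j(v)+2))$, so $\|\varphi(v)-\varphi(v')\|_\infty\leq2$.
A common point at height $Z(v)+i$ with $1\leq i\leq D$ means that $v'$ clashes with $v$ at $i$.
A common point at height $Z(v)$ gives $x(u)=x(u')$, a clash at $1$.
A common point at height $Z(v)+d$ gives $x(v)=x(v')$, a clash at $D$.
Each case contradicts the choice of $z(v)$.
\end{proof}

\subsection{Searchers with a sense of direction}

\begin{theorem}\label{thm:lower-compass}
Let $d\geq2$ be an integer. Every distributed algorithm for partial $d$-grids with a sense of direction uses $\Omega(n^{1-1/d})$ searchers on some tree with at most $n$ nodes.
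\end{theorem}
\begin{proof}
For $d=2$ this is \cite[Lemma~3.1]{DU16}, which forces $(l+1)/2$ searchers on a tree with $O(l^2)$ nodes, for every $l$.

Let $d\geq3$. Given $m$, let $W$ be the least multiple of $4$ with $W^{d-1}\geq4\cdot13^d(2m+1)$.
We use Lemma~\ref{lem:routing} with $\varphi\equiv0$ to define an $m$-fork adversary.
To place the fork of a node $v$, it presents two children $v',v''$ of $v$ and takes $P(v)\cup Q(v')\cup Q(v'')$.
The tips are the ends of these wires on $P(v')$ and $P(v'')$.
The root is the end of $Q(v)$ on $P(v)$; for the first fork it is any node of the pole.
Each fork is embedded when it is placed, so the adversary can show the true directions of all edges.
The tree has $O(mW)=O(m^{d/(d-1)})$ nodes, and Lemma~\ref{lem:fork} applies.
\end{proof}

\subsection{Searchers without a sense of direction}

When directions are hidden, the adversary may first build the tree and only then embed it.
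We show that this allows shorter forks.

\begin{theorem}[Ruzzo and Snyder \cite{RS81}]\label{thm:RS}
Every binary tree with $m\geq2$ nodes has a crossing-free layout in the planar grid with maximum edge length $O(\sqrt m/\log m)$.
That is, it has a subdivision that is a subgraph of $\Z^2$ and in which each edge is replaced by a path of length $O(\sqrt m/\log m)$.
\end{theorem}

In higher dimensions we combine Lemma~\ref{lem:routing} with the following choice of cells.

\begin{lemma}\label{lem:spread}
Every binary tree with $m\geq4$ nodes has a map $\varphi$ to $\Z^d$ that satisfies condition \textup{(i)} of Lemma~\ref{lem:routing} and uses each cell $O(m/\log^d m)$ times.
\end{lemma}
\begin{proof}
Let $k=\lfloor\frac12\log_2m\rfloor$ and $a=\lfloor m/k^d\rfloor+1$.
While at least $a$ nodes remain, take a deepest node with at least $a$ remaining descendants and cut these descendants off as one \emph{piece}.
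Such a piece has fewer than $2a$ nodes.
What is left at the end, if anything, is one more piece.
There are at most $k^d$ pieces.
Give them distinct labels from $\{0,\ldots,k-1\}^d$, and let $p(v)$ be the label of the piece containing $v$.

Let $v^{(i)}$ be the ancestor $i$ levels above $v$, or the root if there is no such ancestor. Rounding each coordinate down, put
\[\varphi(v)=\Bigl\lfloor\frac1k\sum_{i=0}^{k-1}p(v^{(i)})\Bigr\rfloor.\]
The averages for $v$ and for its parent differ by $(p(v)-p(v^{(k)}))/k$, which gives (i).
If $v$ is at least $k-1$ levels below the top node of its piece, then $\varphi(v)=p(v)$.
There are at most $k^d2^k\leq k^d\sqrt m$ other nodes.
So a cell is used at most $2a+k^d\sqrt m=O(m/\log^dm)$ times.
\end{proof}

The lengths of the paths must not reveal the embedding, so we make them equal.

\begin{lemma}\label{lem:pad}
Let $d\geq2$, and let $1\leq\lambda\leq\Lambda$ be integers.
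Suppose that a tree $T$ has a subdivision in $\Z^d$ in which each edge is replaced by a path of length between $\lambda$ and $\Lambda$.
Then $T^L$ is a partial $d$-grid for $L=8\Lambda\lceil2\Lambda/\lambda\rceil$.
\end{lemma}
\begin{proof}
Let $t=\lceil2\Lambda/\lambda\rceil$ and scale the embedding by $8t$.
Each unit edge becomes a segment from a point $p\in(8t\Z)^d$ to $p+8te_i$.
Choose $j\neq i$ and assign to this segment the rectangle
\[\{p+ae_i+be_j \;:\; 2t\leq a\leq6t,\ 0\leq b\leq t\}.\]
In a point of the rectangle, the $i$-th coordinate is at distance at least $2t$ from $8t\Z$, and all other coordinates are within distance $t$ of $8t\Z$.
So the point determines the segment. The rectangles are therefore pairwise disjoint, and each meets only its own segment.

For each $a\in\{2t,2t+2,\ldots,6t-2\}$, we may replace the edge from $p+ae_i$ to $p+(a+1)e_i$ by a rectangular detour of any height up to $t$.
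This gives the segment any even length from $8t$ to $8t+4t^2$.
A path of original length $\ell$ can thus be given any even length from $8t\ell$ to $4t^2\ell$.
This range contains $L$, because $8t\ell\leq8t\Lambda=L\leq4t^2\lambda\leq4t^2\ell$.
\end{proof}

\begin{lemma}\label{lem:embed}
For all integers $d\geq2$ and $m\geq4$ there is $L=O\bigl((m/\log^dm)^{1/(d-1)}\bigr)$ such that $T^L$ is a partial $d$-grid for every binary tree $T$ with at most $m$ nodes.
\end{lemma}
\begin{proof}
By adding nodes we may assume that $T$ has exactly $m$ nodes.
For $d=2$, apply Theorem~\ref{thm:RS} and then Lemma~\ref{lem:pad} with $\lambda=1$ and $\Lambda=O(\sqrt m/\log m)$.

For $d\geq3$, Lemma~\ref{lem:spread} allows us to apply Lemma~\ref{lem:routing} with a value $W=O((m/\log^dm)^{1/(d-1)})$ that depends only on $m$ and $d$.
At most three wires end on a pole $P(v)$, and their ends are distinct.
Represent $v$ by one of these ends, taking the middle one if there are three.
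Extending the wires along the poles gives a subdivision of $T$ whose paths have lengths between $W/2$ and $O(W)$.
Lemma~\ref{lem:pad} now gives $L=O(W)$.
\end{proof}

\begin{theorem}\label{thm:lower-blind}
Every distributed algorithm without a sense of direction for either of the following classes uses $\Omega(n^{1-1/d}\log n)$ searchers on some tree in the class with at most $n$ nodes:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item partial $d$-grids, for an integer $d\geq2$;
\item networks of $(14,d)$-growth, for a real $d>1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Use the $m$-fork adversary whose forks consist of two paths of length $L$ with a common first node. The ports are labeled arbitrarily.
Every tree that can arise is $T^L$ for a binary tree $T$ with at most $2m+1$ nodes, and so has at most $2mL+1$ nodes.
By Lemma~\ref{lem:fork}, it suffices to choose $m=\Omega(n^{1-1/d}\log n)$ and $L$ so that $2mL+1\leq n$ and all these trees belong to the class.

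(a) Take $L$ from Lemma~\ref{lem:embed}, applied to trees with at most $2m+1$ nodes.
Then $2mL+1=O((m/\log m)^{d/(d-1)})$.
This is at most $n$ for $m=\lfloor\varepsilon n^{1-1/d}\log n\rfloor$, if $\varepsilon>0$ is a small constant and $n$ is large.

(b) Let $R=(d-1)L\log_2L$, where $L$ is the largest integer for which $2R^d+1\leq n$. Let $m=\lfloor R^d/L\rfloor$.
Then $R^d=\Theta(n)$ and $m=\Theta(R^{d-1}\log L)=\Theta(n^{1-1/d}\log n)$.
At most $6\cdot2^{t/L}$ nodes of $T^L$ are at distance exactly $t$ from a given node, so $|B(v,r)|\leq7r2^{r/L}$.
For $r\leq L$ this is at most $14r$.
For $L\leq r\leq R$ it is at most $7rL^{d-1}\leq7r^d$.
For $r\geq R$ the whole tree has at most $3r^d$ nodes.
\end{proof}

\section{The algorithm}\label{sec:alg}

We now give a rule that uses only the relation between parents and children.
It works in \emph{rounds}, with a parameter $y=2,4,8,\ldots$. Within a round we write
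\[y_j=\frac{y}{(j+1)^2},\qquad j\geq0.\]

\subsection{Procedure $\Reduce$}

The input of the procedure is a \emph{level} $j$ and a set $X$ of at least $y_j$ open nodes.
The \emph{family} of $x\in X$ is the set of descendants of $x$ that are currently open.
Initially each family is a single node.

The procedure processes about $y_j$ nodes at a time and prefers large families.
As long as all families are small, this limits the growth of their total size to $O(\Delta y_j\log(\Delta y_j))$.
When a family reaches size $y_j$, it is handed to a recursive call, in which each of its members starts a family of its own.
That call works close to a single node $x$, and it processes many nodes for each unit of distance that it advances.
In a network of slow growth it must therefore end soon, and this bounds the depth of the recursion.

\begin{algorithm}[ht]
\caption{$\Reduce(X,j)$}
\begin{algorithmic}
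\Require A set $X$ of at least $y_j$ open nodes.
\Ensure Unless the round is aborted, fewer than $y_j$ descendants of $X$ are open.
\If{$y_j<2$}
  \State Abort the round, ending all running calls.
\EndIf
\While{the families contain at least $y_j$ nodes in total}
  \If{some family $F$ has at least $y_j$ nodes}
    \State Call $\Reduce(F,j+1)$.
  \Else
    \State Select families, largest first, until they contain at least $y_j$ nodes in total.
    \State Process the nodes that are in the selected families at the time of selection.
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

An iteration that takes the `else' branch is called a \emph{step} of the call.
Steps made inside recursive calls are not steps of the calling one.
A step processes at least $y_j$ and fewer than $2y_j$ nodes.
If a call does not abort at once, then $y_j\geq2$, so its first iteration is a step.

\subsection{Procedure $\Main$}

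\begin{algorithm}[ht]
\caption{$\Main$}
\begin{algorithmic}
\State $y\gets2$
\While{some node is open}
  \If{fewer than $y$ nodes are open}
    \State Process an arbitrary open node.
  \Else
    \State Call $\Reduce(X,0)$, where $X$ is the set of all open nodes.
    \State If the round was aborted, start the next one with $y\gets2y$.
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

An abort leaves the open and closed nodes as they are.
Every call that does not abort at once processes a node, so the rule terminates.
It has no input.

\section{Analysis of the algorithm}\label{sec:analysis}

\subsection{How many nodes are open in a round?}

The two lemmas of this subsection hold in every network.

\begin{lemma}\label{lem:harmonic}
At the beginning of each iteration of $\Reduce(X,j)$, its families contain at most $|X|+2\Delta y_j\ln(2\Delta y_j)$ nodes in total.
\end{lemma}
\begin{proof}
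Let $N_k$ be the number of families with at least $k$ nodes.
We claim that between iterations $N_k<2\Delta y_j/k$ for every $k\geq2$.
Initially these numbers are zero.

A completed recursive call takes one family from size at least $y_j$ to size below $y_{j+1}$, and leaves the other families unchanged.
So it increases no $N_k$.

Suppose that a step increases $N_k$.
Then it selected a family with fewer than $k$ nodes, and hence also all families with at least $k$ nodes.
So every family that has at least $k$ nodes after the step was selected.
After the step, the selected families contain fewer than $2\Delta y_j$ nodes in total. This proves the claim.

In particular $N_k=0$ for $k>2\Delta y_j$. The total size of the families is therefore
\[\sum_{k\geq1}N_k\leq|X|+\sum_{2\leq k\leq2\Delta y_j}\frac{2\Delta y_j}{k}\leq|X|+2\Delta y_j\ln(2\Delta y_j).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:round}
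If the last round has parameter $y^*$, then the width of $\Main$ is $O(\Delta y^*\log(\Delta y^*))$.
\end{lemma}
\begin{proof}
Consider a moment during a call $\Reduce(X,0)$ in the round with parameter $y$.
The running calls have levels $0,1,\ldots,l$.
By Lemma~\ref{lem:harmonic}, the call at level $j$ increased the number of open nodes by at most $2\Delta y_j\ln(2\Delta y)$ before its current iteration.
The step in progress adds at most $2\Delta y$.
Since $\sum_jy_j<2y$, at most $|X|+6\Delta y\ln(2\Delta y)$ nodes are open.

A call at level $0$ either begins the round or starts with fewer than $y+\Delta$ open nodes.
Hence the maximum number of open nodes in a round exceeds that of the previous round by $O(\Delta y\log(\Delta y))$.
Summing over $y=2,4,\ldots,y^*$ gives the lemma.
\end{proof}

\subsection{When is a round completed?}

\begin{lemma}\label{lem:noabort}
The round with parameter $y$ is not aborted if
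\begin{equation}\label{eq:cond}
y_{j+1}\geq4\rho\Bigl(\frac{2n}{2^jy}\Bigr)\qquad\text{for every integer $j\geq0$ with $2^jy\leq n$.}
\end{equation}
\end{lemma}
\begin{proof}
For a call $C$ of this round, let $s(C)$ be the number of steps it has begun so far.
For a node $x$ in its input, let $\sigma(C,x)$ be the sum of $s(C')$ over the calls $C'$ that $C$ has made directly on the family of $x$.
We prove by induction on time that no abort occurs and that
\begin{equation}\label{eq:inv}
\sigma(C,x)\leq s(C)/2\qquad\text{for all $C$ and $x$.}
\end{equation}
As long as \eqref{eq:inv} holds, it has two consequences.

\smallskip
(a) \emph{A call $C$ at level $j$ has $s(C)\leq n/(2^jy)$.}
At level $0$, each step processes at least $y$ nodes, and no node is processed twice.
By \eqref{eq:inv}, the bound halves with each further level.

\smallskip
(b) \emph{If $x$ is in the input of $C$, then each descendant of $x$ opened during $C$ is at most $2s(C)$ generations below $x$.}
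We use induction from the deepest calls upwards.
Along one line of descent from $x$, a step of $C$ adds at most one generation. A direct call $C'$ on the family of $x$ adds at most $2s(C')$ generations.
The total is at most $s(C)+2\sigma(C,x)\leq2s(C)$.

\smallskip
Calls at level $0$ do not abort at once, since $y\geq2$.
So let $C$ be a call at level $j$ that makes a call $C'$ on the family of $x$, and put $s=s(C)$.
We have $s\geq1$, because the first iteration of $C$ was a step.
By (a), $2^jy\leq n$ and $2s\leq2n/(2^jy)$. Hence \eqref{eq:cond} gives
\[y_{j+1}\geq4\rho(2s)\geq4.\]
In particular, $C'$ does not abort at once.

The left side of \eqref{eq:inv} grows only when such a call $C'$ begins a step.
Let $\sigma$ be the value of $\sigma(C,x)$ just before this happens.
The $\sigma$ earlier steps and the new one involve at least $(\sigma+1)y_{j+1}$ distinct descendants of $x$.
All of them have already been opened, so by (b) they lie in $B(x,2s)$. Therefore
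\[(\sigma+1)y_{j+1}\leq|B(x,2s)|\leq2s\rho(2s)\leq\frac s2\,y_{j+1}.\]
Thus $\sigma+1\leq s/2$, and \eqref{eq:inv} is preserved.
\end{proof}

\subsection{The total number of searchers}

\begin{theorem}\label{thm:blind}
For all reals $d>1$ and $c$, the rule $\Main$ has width $O(n^{1-1/d}\log n)$ on every $n$-node network of $(c,d)$-growth.
In particular, every partial $d$-grid can be cleared by $O(n^{1-1/d}\log n)$ searchers that have no sense of direction and no information about the network.
\end{theorem}
\begin{proof}
Since $\rho(r)\leq cr^{d-1}$, condition \eqref{eq:cond} holds whenever
\[y^d\geq4c(2n)^{d-1}\cdot\max_{j\geq0}\frac{(j+2)^2}{2^{j(d-1)}}.\]
The maximum is a finite constant, because $d>1$.
By Lemma~\ref{lem:noabort}, the last round has parameter $y^*=O(n^{1-1/d})$.
As $\Delta\leq c$, Lemmas~\ref{lem:round} and~\ref{lem:rule} complete the proof.
\end{proof}

\begin{remark}
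In an arbitrary network, \eqref{eq:cond} holds once $y\geq4\rho(n)(\log_2n+2)^2$.
So the same algorithm always uses $O(\Delta\rho(n)\log^3n)$ searchers.
For example, a network of bounded degree and bandwidth $b$ has $\rho(n)\leq2b+1$, and is cleared by $O(b\log^3n)$ searchers.
\end{remark}

\section{Searching with a sense of direction}\label{sec:compass}

In this section the network is a partial $d$-grid, $d\geq2$, and the coordinates of open nodes are known.
The logarithm in Lemma~\ref{lem:harmonic} is caused by the large number of families.
With coordinates, nearby open nodes can be split into a constant number of groups instead.

A \emph{cube of side $s$} is a translate of $\{0,\ldots,s-1\}^d$.
For a cube $U$ of side $s$, let $\partial U$ be the set of the $2ds^{d-1}$ points outside $U$ that are adjacent to a point of $U$.

\subsection{Procedure $\Sweep$}

The next lemma plays the role that the procedure of \cite{BDK15} has in \cite{DU16}.

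\begin{lemma}\label{lem:sweep}
Let $X$ be a set of open nodes in a cube $U$ of side $s$.
One can process descendants of $X$ lying in $U$ until all open descendants of $X$ lie in $\partial U$, so that at most $|X|+O(s^{d-1})$ descendants of $X$ are open at any time.
\end{lemma}
\begin{proof}
Call an open descendant of $X$ \emph{eligible} if it lies in $U$.
Take a cube $Q_0\supseteq U$ of side $2^a<2s$, and call $\Sweep(Q_0)$, which is defined as follows.
If $Q$ is a single point, then $\Sweep(Q)$ processes the eligible node at that point, if there is one.
Otherwise $Q$ is split into $2^d$ subcubes of half the side. As long as some subcube $Q'$ contains an eligible node, $\Sweep(Q')$ is called.
When $\Sweep(Q)$ returns, $Q$ contains no eligible node.
So at the end all open descendants of $X$ lie in $\partial U$.

Consider a moment just after a call on a single point has returned. Let $w\notin X$ be an open descendant of $X$, with parent $v$.
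Let $Q'$ be the largest cube whose call was running when $v$ was processed and has returned since.
The node $w$ was open when that call returned, so $w\notin U\cap Q'$, whereas $v\in U\cap Q'$.
Hence $w\in\partial U$, or else $Q'\neq Q_0$ and $w\in\partial Q'$.
In the second case $Q'$ is one of the $2^d$ subcubes of a cube whose call is still running.
There is at most one running call for each side length. So the number of such nodes $w$ is at most
\[2ds^{d-1}+\sum_{b=0}^{a-1}2^d\cdot2d\cdot2^{b(d-1)}=O(s^{d-1}).\qedhere\]
\end{proof}

\subsection{Single phase analysis}

Fix an integer $r\geq1$ and a partition of $\Z^d$ into aligned cubes of side $r$.
Let $M=2d(3r)^{d-1}$.
The input of a \emph{phase} is a nonempty set of at most $M$ open nodes contained in a cube of side at most $3r$.
All other open nodes are \emph{parked}.
The partition splits the input into at most $4^d$ \emph{groups}, each with its own cube of side $r$.

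The phase repeats the following operation $r$ times.
It takes a largest group $X$, with cube $U$, and applies Lemma~\ref{lem:sweep}.
It then replaces $X$ by the set of its open descendants, and enlarges $U$ by one unit in all directions.
At the end, a largest group is the \emph{output} of the phase, and the other groups are parked.

At all times between operations, each group has at most $M$ nodes and lies in its cube, whose side is at most $3r$.
So a nonempty output is a valid input for another phase.
By Lemma~\ref{lem:sweep}, only $O(r^{d-1})$ open nodes are not parked at any time.
A phase processes at least one and at most $4^d(3r)^d$ nodes.

\begin{lemma}\label{lem:phase}
A phase that processes $N$ nodes parks at most $4^dN/r$ nodes.
\end{lemma}
\begin{proof}
Let $\mu$ be the second largest size of a group, or zero if there is only one group.
An operation changes only a largest group, so it does not increase $\mu$.
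It processes all nodes of that group, and hence at least $\mu$ nodes.
So the final value of $\mu$ is at most $N/r$.
Each of the parked groups has at most this size.
\end{proof}

\subsection{Unknown size of the graph}

\begin{theorem}\label{thm:compass}
For each integer $d\geq2$ there is a rule that uses a sense of direction, does not know $n$, and has width $O(n^{1-1/d})$ on every $n$-node partial $d$-grid.
\end{theorem}
\begin{proof}
The rule works in rounds with $r=1,2,4,\ldots$, and stops when no node is open.
A round starts with all open nodes parked and consists of phases with parameter $r$.
The input of a phase is the output of the previous phase of the round.
If there is no previous phase or its output is empty, the input is a single node taken from the parked ones.
The round ends after the first phase by the end of which it has processed at least $r^d$ nodes. The last output is then parked.

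A round processes at most $r^d+4^d(3r)^d=O(r^d)$ nodes.
By Lemma~\ref{lem:phase}, it parks $O(r^{d-1})$ nodes, including the last output.
A round with $r>1$ starts only if $(r/2)^d\leq n$.
Summing over the rounds, $O(n^{1-1/d})$ nodes are ever parked.
The number of other open nodes is $O(r^{d-1})=O(n^{1-1/d})$ at all times.
\end{proof}

\section{Optimal competitive ratio}\label{sec:ratio}

It remains to do better on networks with a small search number.
We use a classical fact: a graph that contains a subdivision of the complete binary tree of height $q$ has edge search number at least $q/2$ \cite{Parsons76,MHGJP88}.
In particular, such a graph has $\mcs{G}\geq q/2$.

\begin{lemma}\label{lem:exp}
There is a rule that has width at most $\Delta^{2\,\mcs{G}+1}$ on every network $G$.
\end{lemma}
\begin{proof}
Let $S$ be the tree formed by the open nodes and all their ancestors.
The \emph{rank} of an open node is the number of its ancestors that have at least two children in $S$.
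The rule processes an open node of minimum rank.
Let $q$ be the largest rank that a node ever has when it is processed.

Processing a node does not increase the rank of any other open node, and the children of the processed node get rank at most $q+1$.
So all ranks are always at most $q+1$, and at most $\Delta^{q+1}$ nodes are open.
When a node of rank $q$ is selected, every leaf of $S$ has rank at least $q$.
Then $S$ contains a subdivision of the complete binary tree of height $q$, and so $q\leq2\,\mcs{G}$.
\end{proof}

\begin{lemma}\label{lem:min}
For any two rules there is a rule whose width on every network is at most $2\min\{w_1,w_2\}+\Delta$, where $w_1$ and $w_2$ are their widths on that network.
\end{lemma}
\begin{proof}
Simulate both rules, each with its own sets of open and closed nodes.
Always advance the one that currently has fewer open nodes, breaking ties arbitrarily.
We keep the set of actually closed nodes equal to the union of the two simulated closed sets.
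Suppose that a simulated rule selects $v$. If $v$ is already closed, its neighbors are known and are reported to that rule. Otherwise $v$ is open, and we process it.
Every actually open node is open in at least one of the simulations.
If either simulation ends, all nodes are closed and we stop.

Assume that $w_1\leq w_2$.
The second rule is advanced only when it has at most $w_1$ open nodes, so it never has more than $w_1+\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U=n^{1-1/d}$ for the first row and $U=n^{1-1/d}\log n$ for the second.
Use Lemma~\ref{lem:min} to combine the rule of Lemma~\ref{lem:exp} with that of Theorem~\ref{thm:compass} or Theorem~\ref{thm:blind}, respectively.
Let $\Delta_0\geq2$ be a constant bounding the degrees in the class, and let $k=\mcs{G}$.
By Lemma~\ref{lem:rule}, the resulting algorithm uses
\[O\bigl(\min\{U,\Delta_0^{2k}\}\bigr)\]
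searchers on a network $G$ with at most $n$ nodes.
If $\Delta_0^{2k}\leq\sqrt U$, this number is $O(\sqrt U)=O(U/\log n)$.
Otherwise $k=\Omega(\log n)$.
In both cases the competitive ratio is $O(U/\log n)$.

Conversely, by Theorems~\ref{thm:lower-compass} and~\ref{thm:lower-blind}, every algorithm uses $\Omega(U)$ searchers on some tree in the class with at most $n$ nodes.
By Lemma~\ref{lem:trees}, its ratio on that tree is $\Omega(U/\log n)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

In the worst case, partial grids without a sense of direction are exactly as hard to search, up to a constant factor, as arbitrary networks of the same growth.
Slow growth is thus what makes a team of size about $n^{1-1/d}$ sufficient, and a compass saves one further logarithmic factor.

\subsection{Open problems}

Our adversaries react to the moves of the searchers, so the lower bounds apply to deterministic algorithms only.
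We do not know whether randomized searchers without a sense of direction can clear every partial $2$-grid, fixed in advance, with $O(\sqrt n)$ agents.
The best randomized competitive ratio is open as well.

Our leader stores a map of the explored part of the network, and we have not tried to reduce its memory or the number of moves.
It would be interesting to know whether the bounds of Theorem~\ref{thm:main} can be attained by searchers with logarithmic memory each.

\begin{thebibliography}{99}

\bibitem{BFFFNST12}
L.~Barri\`ere, P.~Flocchini, F.~V. Fomin, P.~Fraigniaud, N.~Nisse, N.~Santoro, and D.~M. Thilikos.
Connected graph searching.
\emph{Information and Computation}, 219:1--16, 2012.

\bibitem{BL84}
S.~N. Bhatt and F.~T. Leighton.
A framework for solving VLSI graph layout problems.
\emph{Journal of Computer and System Sciences}, 28(2):300--343, 1984.

\bibitem{BDK15}
P.~Borowiecki, D.~Dereniowski, and {\L}.~Kuszner.
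Distributed graph searching with a sense of direction.
\emph{Distributed Computing}, 28(3):155--170, 2015.

\bibitem{CDG23}
R.~Campbell, M.~Distel, J.~P. Gollin, D.~J. Harvey, K.~Hendrey, R.~Hickingbotham, B.~Mohar, and D.~R. Wood.
Graphs of linear growth have bounded treewidth.
arXiv:2210.13720, 2022.

\bibitem{CDF96}
K.~Cattell, M.~J. Dinneen, and M.~R. Fellows.
A simple linear-time algorithm for finding path-decompositions of small width.
\emph{Information Processing Letters}, 57(4):197--203, 1996.

\bibitem{DU16}
D.~Dereniowski and D.~Urba{\'n}ska.
Distributed searching of partial grids.
arXiv:1610.01458, 2016.

\bibitem{DS87}
P.~F. Dietz and D.~D. Sleator.
Two algorithms for maintaining order in a list.
In \emph{Proc. 19th ACM Symposium on Theory of Computing}, pages 365--372, 1987.

\bibitem{FT08}
F.~V. Fomin and D.~M. Thilikos.
An annotated bibliography on guaranteed graph searching.
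\emph{Theoretical Computer Science}, 399(3):236--245, 2008.

\bibitem{INS09}
D.~Ilcinkas, N.~Nisse, and D.~Soguet.
The cost of monotonicity in distributed graph searching.
\emph{Distributed Computing}, 22(2):117--127, 2009.

\bibitem{MHGJP88}
N.~Megiddo, S.~L. Hakimi, M.~R. Garey, D.~S. Johnson, and C.~H. Papadimitriou.
The complexity of searching a graph.
\emph{Journal of the ACM}, 35(1):18--44, 1988.

\bibitem{Parsons76}
T.~D. Parsons.
Pursuit-evasion in a graph.
In \emph{Theory and Applications of Graphs}, Lecture Notes in Mathematics 642, pages 426--441. Springer, 1978.

\bibitem{RS81}
W.~L. Ruzzo and L.~Snyder.
Minimum edge length planar embeddings of trees.
In \emph{VLSI Systems and Computations}, pages 119--123. Springer, 1981.

\end{thebibliography}

\end{document}
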